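# Exact scaling on the compact critical line of surface-modified directed percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical behavior of one-dimensional directed percolation in which a cluster extends its two ends with a probability $p'$ below the bulk threshold. For every such $p'$ we prove that the transition is in the compact directed percolation class, with $\delta=1/2$, $\eta=0$, $z=1$, $\beta'=1$ and $\nu_\parallel=2$. We obtain the scaling functions in closed form, together with universal amplitude ratios. A surviving critical cluster is shown to be an interval of constant density whose width converges to the Brownian meander.

PACS numbers: 05.70.Ln, 64.60.ah, 02.50.Ey

Transitions into an absorbing state appear to fall into a small number of universality classes. The generic one is directed percolation (DP) [1,2]. Another, compact directed percolation (CDP), arises when a cluster cannot develop holes, as at the end of the Domany–Kinzel critical line [3,4]. There the ends of the cluster are independent random walks, and the exponents follow directly. They are much harder to derive when the ends are coupled to a fluctuating interior.

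Mendes, Dickman and Herrmann [5] introduced such a model by lowering the growth probability at the two ends of a DP cluster. From simulations and a heuristic argument they concluded that the exponents become those of CDP. Rigorous work has concentrated on the continuous-time version, the boundary-modified contact process of Durrett and Schinazi [6]. Andjel and Rolla [7] showed that its critical curve is continuous and strictly monotone, and that the edge speed vanishes on it. Terra [8] proved extinction on this curve, without a rate. Heeszel [9] obtained a law of large numbers and a central limit theorem in the opposite regime of enhanced edges and critical bulk. To our knowledge no critical exponent has been derived on the compact line of either version.

In this work we find the exact asymptotics of the model of Ref. [5] along the whole of that line. We adapt Kuczek's break times [10] to an edge of zero speed, and show that the two edges decouple. We then follow the approach of Denisov, Sakhanenko and Wachtel [11] to first-passage problems, which combines optional stopping, positive correlations and an invariance principle.

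Let $U(x,t)$, $x\in\mathbb Z$, $t\ge1$, be independent uniform variables on $[0,1]$. Site $(x,t+1)$ is wet if one of $(x-1,t)$, $(x,t)$, $(x+1,t)$ is wet and $U(x,t+1)\le p$. The exceptions are $x=x_R+1$ and $x=x_L-1$, where $x_R$ and $x_L$ are the extreme wet sites of layer $t$; there we require $U\le p'$. (Ref. [5] describes the lattice through its bonds, but the probabilities given with its Fig. 1 and its threshold $p_c^{DP}\approx0.5387$ are those of this site rule.)

Let $\mathcal C_t$ be the wet set grown from the origin and $\tau$ its extinction time. The observables are
$$P(t)=\Pr(\tau>t),\qquad \bar n(t)=E|\mathcal C_t|,\qquad \bar R^2(t)=\frac1{\bar n(t)}E\sum_{x\in\mathcal C_t}x^2,$$
together with $P_\infty=\lim P(t)$ and $\xi_\parallel^{-1}=-\lim t^{-1}\ln P(t)$. The last limit exists for $p\ge p'$ because $P(t+s)\ge P(t)P(s)$. We write $\simeq$ when a ratio tends to 1, and set
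$$\Phi_k(u)=\int_0^\infty x^k e^{-(x-u)^2/2}\,dx .$$

**Theorem.** *Fix $0<p'<p_c^{DP}$. There is $p_c\in(p_c^{DP},1)$ such that $P_\infty>0$ exactly when $p>p_c$. Let $\Delta=p-p_c$, and let $\rho>0$ be the stationary density of ordinary DP at $p=p_c$. There are constants $h,\sigma,\kappa>0$, depending on $p'$, with the following properties.*

*(i) If $t\to\infty$ and $\sqrt{2t}\,\kappa\Delta/\sigma\to u\in\mathbb R$, then*
$$P(t)\simeq\frac{h}{\sigma\sqrt{\pi t}}\,\Phi_1(u),\qquad \bar n(t)\simeq\rho h\sqrt{\frac2\pi}\,\Phi_2(u),\qquad \bar R^2(t)\simeq\sigma^2t\left[\frac12+\frac{\Phi_4(u)}{6\Phi_2(u)}\right].\tag{1}$$

*(ii) In the same limit, conditioned on $\tau>t$, the linearly interpolated processes*
$$W_s=\frac{(x_R-x_L)(st)}{\sigma\sqrt{2t}},\qquad Y_s=\frac{(x_R+x_L)(st)}{\sigma\sqrt{2t}},\qquad 0\le s\le1,$$
*converge jointly to a Brownian meander $M$ reweighted by $e^{uM_1}$ and an independent Brownian motion $B$. On the scale $\sqrt t$, the set $\mathcal C_t$ fills $[x_L,x_R]$ with uniform density $\rho$.*

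*(iii) As $\Delta\downarrow0$, $P_\infty\simeq2h\kappa\Delta/\sigma^2$.*

*(iv) As $\Delta\uparrow0$, $\xi_\parallel\simeq\sigma^2/(\kappa\Delta)^2$.*

TABLE 1. Exponents and leading behavior; the first three rows are at $\Delta=0$. The estimates are those of Ref. [5] for $p'=0.25$.

| Quantity | Asymptotic form | Exponent | Estimate |
|---|---|---|---|
| $P(t)$ | $h/(\sigma\sqrt{\pi t})$ | $\delta=1/2$ | 0.496(5) |
| $\bar n(t)$ | $\rho h$ | $\eta=0$ | 0.015(13) |
| $\bar R^2(t)$ | $\sigma^2t$ | $z/2=1/2$ | 0.505(7) |
| $P_\infty$ | $2h\kappa\Delta/\sigma^2$ | $\beta'=1$ | 0.97(4) |
| $\xi_\parallel$ | $\sigma^2/(\kappa\Delta)^2$ | $\nu_\parallel=2$ | 2 (data collapse) |

Eliminating the constants gives two ratios that do not depend on $p'$. With $P(t)$, $\bar n$ and $\bar R$ evaluated at $p_c$,
$$\frac{\rho\,P(t)\bar R(t)}{\bar n(t)}\to\frac1{\sqrt\pi},\qquad \frac{P_\infty(\Delta)\sqrt{\xi_\parallel(-\Delta)}}{\sqrt t\,P(t)}\to2\sqrt\pi \qquad (t\to\infty,\ \Delta\downarrow0).$$
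As a check, $h=\rho=\kappa=1$ and $\sigma=1/2$ reproduce the amplitudes of the solvable CDP model.

We now turn to the proof, taking $p'\le p$. Besides the model itself we use the *ordinary* process, with $p'=p$, and the *one-sided* process, in which only the threshold at $x_R+1$ is lowered [7,8]. All three grow when the initial set is enlarged, when $p$ or $p'$ is raised, or when any $U$ is lowered. We call an event increasing if it is favored by lowering the $U$'s. Such events are positively correlated, by Harris' inequality.

We write $\mathcal F_t$ for the history of the layers up to $t$, $E[f;A]$ for $E[f1_A]$, and $O(n^{-\infty})$ for decay faster than every power. Constants $c,C>0$ may change from line to line, and are uniform in $p$ over the range considered.

Two facts about the ordinary process are taken from the literature. See Ref. [12], Theorems 1, 2 and 4.3, where $[-\alpha,\alpha]$ is the limit shape, and the earlier Refs. [13,14].

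**(F1)** For $p>p_c^{DP}$ there is $c=c(p)>0$ such that the lifetime $\tau_A$ from any set $A$ satisfies $\Pr(t\le\tau_A<\infty)\le e^{-ct}$ for $t\ge1$, and $\Pr(\tau_A<\infty)\le e^{-c|A|}$.

**(F2)** The speed $\alpha(p)$ of the right edge is positive for $p>p_c^{DP}$ and tends to 0 as $p\downarrow p_c^{DP}$.

The starting point is that the modified cluster is a window onto an ordinary one. Let $\zeta^s_t$ be the ordinary process started from the full line at time $s$, and let $\zeta=\zeta^0$. A *right walker* is a path in $\zeta$ that obeys
$$r_{t+1}=\max\{x\in\zeta_{t+1}:\ x\le r_t+1_{\{U(r_t+1,t+1)\le p'\}}\}.\tag{2}$$
Left walkers $l_t$ obey the mirror rule. Unless stated otherwise, $r_0=l_0=0$. Two right walkers never exchange order.

Each extreme wet site is a parent of the site with the same coordinate in the next layer. Sites outside the cluster therefore cannot affect what happens between its extremes. By induction on $t$, the one-sided process from $(-\infty,0]$ is $\zeta_t\cap(-\infty,r_t]$, and
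$$\mathcal C_t=\zeta_t\cap[l_t,r_t]\quad(t<\tau),\qquad \tau=\min\{t:\ l_t>r_t\}.\tag{3}$$
The same holds for an initial interval, with the walkers started at its ends. It also holds for the one-sided process, with $l$ replaced by the ordinary left edge.

Given a large $n$, put $K=\lfloor n^{1/10}\rfloor$. Let $G_n$ be the event that, for all $|x|\le n^2$ and $t\le2n$,

(a) $\zeta_t$ meets $(x-K,x]$;

(b) if $t\ge K$, then $\zeta_t$ and $\zeta_t^{t-K}$ agree at $x$.

Under time reversal, a failure of (a) implies extinction from $K-2$ sites, and a failure of (b) implies a finite lifetime of at least $K$. Hence $\Pr(G_n^c)=O(n^{-\infty})$ by (F1). We show at the end of the next proof that this is uniform for $p\ge p_0>p_c^{DP}$. On $G_n$ a walker's steps have size at most $K$. Applying this for all $n\ge t$ gives
$$\big\|\max_{s\le t}|r_s|\big\|_k\le C_k(t+1)^2\quad\text{for every }k.\tag{4}$$

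**Lemma 1.** *For $p>p_c^{DP}$ and $0\le p'\le p$, the speed $v=\lim Er_t/t$ is finite and continuous in $(p,p')$. For each $\epsilon>0$, $\Pr(r_t\le(v-\epsilon)t)=O(t^{-\infty})$, uniformly for $p\ge p_0>p_c^{DP}$.*

*Proof.* Filling the half-line behind the edge shows that $r_{s+t}-r_s$ is at most a copy of $r_t$ independent of $\mathcal F_s$. Thus $v=\inf Er_t/t$.

For a lower bound, cut time into blocks of length $T\ge K$. At time $s=jT$ start a fresh one-sided process from $(-\infty,r_s-2K^2]$. The displacements $R_j$ of these fresh edges over their blocks are independent copies of $r_T$. On $G_n$, the fresh edge is still at or behind $r$ at time $s+K$, by (a). From then on the two move in the same environment, by (b), and keep their order. So on $G_n$,
$$r_{JT}\ge\sum_{j<J}R_j-2JK^2\qquad(JT\le2n).$$

Take first $T=n$ and $J=2$. With (4), this gives $Er_{2n}\ge2Er_n-Cn^{1/5}$, and iteration gives $0\le Er_n/n-v\le Cn^{-4/5}$. Each $Er_n$ is continuous, by (4) and because $r_n$ is almost surely locally constant in the parameters. Hence $v$ is finite and continuous.

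Take next $T=\lfloor\sqrt n\rfloor$ and $J=\lfloor n/T\rfloor$. On $G_n$ we have $R_j\ge-KT$ and $r_n\ge r_{JT}-KT$. The variables $\max(R_j,-KT)$ lie in $[-KT,T]$ and have mean at least $vT$. Since $JK^2+KT=o(n)$, Hoeffding's inequality gives
$$\Pr(r_n\le(v-\epsilon)n)\le\Pr(G_n^c)+\exp(-c\epsilon^2J/K^2)=O(n^{-\infty}).$$

It remains to justify the uniformity of the bound on $G_n^c$. For (a) it follows from monotonicity in $p$. For (b), apply what has just been proved at the single point $p=p'=p_0$. By (F2), the ordinary right edge is negative at time $t$ with probability $O(t^{-\infty})$, and by monotonicity this bound holds for all $p\ge p_0$. A lifetime equal to $t$ requires this event or its mirror image. ∎

Next we locate a zero of $v$. The following comparison is Durrett's argument [13]; Ref. [7] has a contact-process counterpart. The ordinary process is additive. Adding a site $x$ to the right of a set therefore raises the later edge by at least the difference between the edges grown from $(-\infty,x]$ and $(-\infty,x-1]$, whose mean is 1.

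Raise $p'$ to $p$ one layer at a time, starting from the last. Each change adds such a site with probability $p-p'$, so
$$v(p,p')\le\alpha(p)-(p-p').\tag{5}$$
Fix $p'\in(0,p_c^{DP})$. By (5) and (F2), $v<0$ for $p$ close to $p_c^{DP}$, whereas $v=p'$ at $p=1$. Let $p_c$ be a zero of $v$. From now on $p$ lies in a small closed interval $I$ around $p_c$, on which $|v|\le\alpha_0/4$ with $\alpha_0=\alpha(\min I)$.

Let $\tau^L$ be the lifetime of the one-sided process from $[-L,0]$. By (3), death at time $t$ requires either that $r_t\le-\alpha_0t/2$, or that the ordinary left edge from 0 exceed $-\alpha_0t/2$. Lemma 1 and (4) then give
$$\sup_L\Pr(\tau^L=t)=O(t^{-\infty}),\qquad \lim_{L\to\infty}\Pr(\tau^L=t)=0,\tag{6}$$
uniformly on $I$. Thus a long interval survives with probability close to 1. A single site can grow into such an interval, so $\Pr(\tau^0=\infty)\ge c$. The one-sided process is therefore supercritical even at $p_c$, and its edge regenerates.

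**Lemma 2.** *Let $r$ start, at any fixed time, from the rightmost site of $\zeta$ not exceeding a fixed $y$. For each $s$ from that time on there is a random time $b(s)\ge s$ with the following properties.*

*The process $Z_j=r_{b(s)+j}-r_{b(s)}$ is independent of $b(s)$ and of the layers up to $b(s)$, and its law depends only on $p$. The variables*
$$e_s=1+b(s)-s+\max_{s\le j\le b(s)}|r_j-r_s|$$
*satisfy $|r_{s+1}-r_s|\le e_s$, and each of their moments is bounded uniformly in $s$ and in the starting point. Moreover,*
$$|EZ_t-vt|\le C,\qquad \big\|\max_{j\le t}|Z_j-vj|\big\|_k\le C_k\sqrt t.\tag{7}$$
*As $t\to\infty$ and $p\to p_c$, the process $(Z_{st}-vst)/\sqrt t$ converges to a Brownian motion of variance $\sigma^2>0$. Finally, $v$ is continuously differentiable in $p$.*

*Proof.* The *trial* at time $s$ is the one-sided process started from the single site $(r_s,s)$. It is contained in the process whose edge is $r$, which in turn is contained in the one started from $(-\infty,r_s]$. By (3), its right edge is $r$ for as long as it lives. Call $s$ a break time if its trial lives forever, and let $b(s)$ be the first break time at or after $s$.

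If $n$ is a break time and $s<n$, then $s$ is a break time exactly when its trial is alive at time $n$. So $\{b(s)=n\}$ is the intersection of an event in $\mathcal F_n$ with the event that $n$ is a break time, which is independent of $\mathcal F_n$. This proves the independence claim, with $Z$ distributed as the edge of a trial conditioned to survive. It also shows that break times cut $Z$ into independent, identically distributed cycles. Let $N$ be the duration of a cycle and $V$ its displacement. During a cycle the edge stays within $N$ of its starting point.

Start a new trial each time the current one dies. This bounds $b(s)-s$ by the sum of a geometric number of finite lifetimes. By (6), $b(s)-s$ and $N$ have bounded moments of all orders. So does the length $N'$ of the cycle covering any given time, since $\Pr(N'>k)\le\sum_{j\ge0}\Pr(N>\max(j,k))$.

At the starting time $s_0$, the moments of $e_{s_0}$ are bounded by combining the tail of $b(s_0)-s_0$ with translates of condition (a). Before the first break time $e_s\le2e_{s_0}$, and afterwards $e_s\le1+3N'$. The bound on a single step follows from the definition if $b(s)>s$; otherwise the step has size at most 1.

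Put $v_0=EV/EN$. The quantity $Z_t-v_0t$ differs by at most $2N'$ from the sum of the centered variables $V-v_0N$ over all cycles begun by time $t$. Wald's identity and the Doob and Burkholder inequalities give (7) with $v_0$ in place of $v$. Hence $Er_t=v_0t+O(1)$, and $v_0=v$.

The probability $a(n,x)=\Pr(N=n,V=x)$ is the unconditioned probability that trial 0 is alive at time $n$ with its edge at $x$, while trials $1,\dots,n-1$ are dead by then. This event involves at most $(n+1)^2$ of the $U$'s. Its probability is thus a sum of monomials of at most that degree in $p'$, $p-p'$ and $1-p$, and $|\partial_pa|\le Cn^2a$. By the uniform tail bound, $EN$, $v$ and $E(V-vN)^2/EN$ are continuously differentiable.

Let $\sigma^2$ be the last quantity at $p_c$. It is positive because $a(1,0)$ and $a(1,1)$ are positive. The invariance principle follows from Donsker's theorem for triangular arrays and the law of large numbers for the cycle durations. ∎

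Splitting the path at $b(s)$ and using (7), we obtain, for $s\le t$ and $A\in\mathcal F_s$,
$$\big|E[r_t-r_s-v(t-s);A]\big|\le C\,E[e_s;A],\tag{8}$$
$$E\Big[\max_{s\le j\le t}|r_j-r_s-v(j-s)|^k;A\Big]\le C_k(t-s)^{k/2}\Pr(A)+C_kE[e_s^k;A].\tag{9}$$
The invariance principle holds for $r$ as well as for $Z$, and all these statements have mirror images for $l$.

**Lemma 3.** *The derivative $\kappa=\partial_pv(p_c)$ is positive. In particular, the nondecreasing function $v$ has only one zero.*

*Proof.* Work at $p_c$. We claim that there are $c,L>0$ such that, for every infinite $A\subset(-\infty,0]$, adding site 1 to $A$ raises the mean one-sided edge at each time $t\ge L$ by at least $c$. The modified process is not additive, so the argument for (5) does not apply.

Consider the event that, for $1\le i\le L$, we have $U(1+i,i)\le p'$ and $p'<U(x,i)\le p$ for $1-i\le x\le i$. It has positive probability. On it, the process from $A\cup\{1\}$ contains $[1-L,1+L]$ at time $L$, while the process from $A$ has not passed 0.

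Reset the clock at time $L$. Let $r^+$ and $r$ be the edges grown from $(-\infty,L+1]$ and $(-\infty,0]$, and let $\tau'$ be the lifetime of the one-sided process from $[1-L,1+L]$. The gain in the edge is always nonnegative, and on our event it is at least $(r_t^+-r_t)1_{\{\tau'>t\}}$. Now $E(r_t^+-r_t)=L+1$. Applying (8) on each event $\{\tau'=j\}$, and then (4) and the Cauchy–Schwarz inequality, gives
$$E[r_t^+-r_t;\tau'\le t]\le C\sum_{j\ge1}(L+j^2)\Pr(\tau^{2L}=j)^{1/2}.$$
By (6) this is $o(L)$, uniformly in $t$. The claim follows for large $L$.

Now raise $p$ from $p_c$ to $p_c+\epsilon$ one layer at a time, starting from the first. Let $y$ be the edge in layer $s-1$. The change in layer $s$ adds a new rightmost site if $U(y+1,s)>p'$ and $p_c<U(y,s)\le p_c+\epsilon$. By the claim, it raises $Er_t$ by at least $c(1-p')\epsilon$ whenever $s\le t-L$. Hence $\kappa\ge c(1-p')$. ∎

We can now control the survival probability. Write $w_t=r_t-l_t$, and let $P_L(t)$ be the survival probability from $[0,L]$.

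**Lemma 4.** *There are $\gamma,h>0$ such that, for $t\ge1$ and $|v|\sqrt t\le\gamma$,*
$$P_L(t)\le C\,(L+t^{1/20})/\sqrt t,\qquad P(t)\le C/\sqrt t.\tag{10}$$
*In this range, for the single seed, as $t\to\infty$ and $p\to p_c$,*
$$E[w_t;\tau>t]=h+O(|v|\sqrt t)+o(1).\tag{11}$$
*If $|v|\sqrt t$ is merely bounded, then $P(t)\le C/\sqrt t$ still holds, and for $k\ge2$*
$$E\big[\max_{s\le t}(|l_s|+|r_s|)^k;\tau>t\big]\le C_kt^{(k-1)/2}.\tag{12}$$

*Proof.* Start from $[0,L]$, and define
$$h_t=E[w_t;\tau>t]-2v\,E\min(\tau,t),\qquad h_0=L.$$
For $s<t$ we have the identity
$$h_t-h_s=E[w_t-w_s-2v(t-s);\tau>s]-\sum_{j=s+1}^tE[w_t-w_j-2v(t-j);\tau=j]-E[w_\tau;s<\tau\le t].$$
Let $e^*$ be the maximum over $j\le t$ of the sum of the variables $e_j$ for the two walkers. Then $\|e^*\|_k\le C_kt^{1/k}$. Each of the three terms is at most $CE[e^*;\tau>s]$ in size. For the first two this follows from (8), and for the third from $w_{\tau-1}\ge0>w_\tau$. By Hölder's inequality,
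$$|h_t-h_s|\le C_k\,t^{1/k}P_L(s)^{1-1/k}.\tag{13}$$

The events $\{\tau>t\}$, $\{r_t\ge L+\sqrt t\}$ and $\{l_t\le0\}$ are increasing. When $|v|\sqrt t\le1$, the last two have probability at least $c$. This follows from the invariance principle for large $t$, and from outward steps of probability $p'$ for bounded $t$. Harris' inequality gives
$$c\sqrt t\,P_L(t)\le E[w_t;\tau>t]=h_t+2v\sum_{s<t}P_L(s).\tag{14}$$
Suppose that $|h_s|\le H$ for all $s\le t$, with $H\ge1$, and put $y=\max_{1\le s\le t}\sqrt s\,P_L(s)$. Then (14) gives $cy\le H+2|v|(1+2y\sqrt t)$. If $|v|\sqrt t\le\gamma$ with $\gamma$ small, it follows that $y\le CH$. By (13) with $s=0$ and $k=20$ we may take $H=L+Ct^{1/20}$. This proves the first bound in (10).

Now let $L=0$. Insert $P(s)\le Cs^{-9/20}$ in (13) and sum over doublings of $s$. This gives
$$|h_t-h_s|\le Cs^{-1/3}\qquad(1\le s\le t\le\gamma^2/v^2).$$
So $H$ can be taken constant, which proves the second bound in (10). That bound extends to bounded $|v|\sqrt t$ because $P$ is nonincreasing. At $p_c$ the sequence $h_t$ has a limit $h\ge0$. For fixed $s$, $h_s$ is continuous in $p$, and $|v|E\min(\tau,t)\le C|v|\sqrt t$. This proves (11).

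Suppose that $h=0$. At $p_c$, (13) and (14) then give
$$\sqrt t\,P(t)\le C_k\sum_{j\ge0}(2^jt)^{1/k}P(2^jt)^{1-1/k}.$$
With $k$ large, this improves any bound $P(t)=O(t^{-a})$, $a\ge1/2$, to $O(t^{-a-1/4})$. Hence $P(t)=O(t^{-\infty})$. On the other hand, the increasing events $\{r_s\ge0\text{ for }2^i\le s\le2^{i+1}\}$ and their mirror images each have probability at least $c$, by the invariance principle. Harris' inequality gives $P(2^j)\ge c^{2j}$, a contradiction. Thus $h>0$.

Finally, apply (9) on the time interval $[2^i,\min(2^{i+1},t)]$ with $A=\{\tau>2^i\}$. The $k$th moment of the maximal displacement on this event is at most $C2^{i(k-1)/2}$. Minkowski's inequality gives (12). ∎

The two walkers share one environment, but they are effectively independent until they nearly meet.

**Lemma 5.** *Start from $[0,L]$ and let $0\le m\le n/2$. Let $S$ be the first time $t\ge m$ with $w_t\le6K^2$. On a suitable probability space there are independent copies $Z,Z'$ of the process in Lemma 2, independent of $\mathcal F_m$, such that with probability $1-O(n^{-\infty})$*
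$$|r_t-r_m-Z_{t-m}|\le2K^2,\qquad |l_t-l_m+Z'_{t-m}|\le2K^2\qquad(m\le t\le\min(S,n)).\tag{15}$$
*If $n\to\infty$ with $v\sqrt n$ bounded, then*
$$\Pr(S\le n<\tau)=o(1)\Pr(\tau>m)+O(n^{-\infty}).\tag{16}$$
*Both estimates are uniform in $L$ and $m$.*

*Proof.* Take two fields $U^\pm$ that coincide with $U$ up to layer $m$ and are independent afterwards. For $t\ge m$, build layer $t+1$ of $U$ from $U^+$ at sites $x\ge(l_t+r_t)/2$ and from $U^-$ elsewhere. The choice depends only on the past, so $U$ has the correct law. Let $\tilde r$ be the right walker in $U^+$ and $\tilde l$ the left walker in $U^-$. Assume that $G_n$ and its translate by $L$ hold for all three fields.

By (2), (a) and (b), the step of $r$ from time $t$ is determined by the $U$'s in the last $K$ layers at sites $x\ge r_t-2K$. During those layers the midpoint has moved by at most $K^2$. If $w_t>6K^2$, all these variables therefore agree with $U^+$. By induction $r=\tilde r$ up to time $\min(S,n)$, and likewise $l=\tilde l$.

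Let $Z$ and $Z'$ be the regenerated processes of $\tilde r$ and $-\tilde l$ after time $m$. Given $\mathcal F_m$ they are independent, and their law does not depend on $\mathcal F_m$. With probability $1-O(n^{-\infty})$ both regeneration times are at most $m+K$. Since steps have size at most $K$, (15) follows.

For (16), fix a small $\epsilon>0$. If $S\le(1-\epsilon)n$, the cluster at time $S$ lies in an interval of length $6K^2$. By (10), it survives to time $n$ with conditional probability at most $C(K^2+n^{1/20})/\sqrt{\epsilon n}=o(1)$.

If instead $(1-\epsilon)n<S\le n$, then by (15) the process $Z+Z'$ first reaches an $\mathcal F_m$-measurable level, up to an error $o(\sqrt n)$, in a prescribed window of length $\epsilon n$ lying beyond time $n/4$. For Brownian motion with bounded drift the probability of this is $O(\epsilon)$, whatever the level. Apply the invariance principle and let $\epsilon\to0$. ∎

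*Proof of (i) and (ii).* By Lemmas 2 and 3, $v\simeq\kappa\Delta$, so $\sqrt{2t}\,v/\sigma\to u$. We show that for every bounded Lipschitz functional $F$ of the two paths,
$$\sqrt t\,E[F(W,Y);\tau>t]\to\frac h{\sigma\sqrt\pi}\,E\big[F(M,B)\,e^{uM_1-u^2/2}\big].\tag{17}$$

Let $m=\lfloor\epsilon t\rfloor$, and write $W_\epsilon,Y_\epsilon$ for the values at the corresponding rescaled time. Let $F^\epsilon$ be $F$ evaluated on paths that are held at these values before that time. By (10), (12) and the Cauchy–Schwarz inequality, replacing $F$ by $F^\epsilon$ changes the left side of (17) by $O(\epsilon^{1/4})$.

Consider independent standard Brownian motions with drifts $u$ and 0, started at time $\epsilon$ from $(x,y)$. Let $g_\epsilon(x,y)$ be the expectation of $F^\epsilon$ times the indicator that the first stays positive up to time 1. Apply Lemma 5 with $n=t$. By (16), we may replace $\{\tau>t\}$ by $\{\tau>m,\ S>t\}$. On this event (15) and the invariance principle apply, and the rescaled sum and difference of $Z$ and $Z'$ converge to the two Brownian motions.

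The resulting convergence to $g_\epsilon$ is uniform over bounded starting points, since Brownian motion crosses a level as soon as it reaches it. For fixed $\epsilon$, $\sqrt t\,P(m)$ is bounded, and (12) controls large starting points. Therefore
$$\sqrt t\,E[F^\epsilon;\tau>t]=\sqrt t\,E[g_\epsilon(W_\epsilon,Y_\epsilon);\tau>m]+o(1).\tag{18}$$

A driftless Brownian motion started at $x\downarrow0$ stays positive for unit time with probability $\simeq x\sqrt{2/\pi}$. Conditioned to do so, it converges to the meander [15], whose endpoint has density $xe^{-x^2/2}$. Together with the Cameron–Martin formula and the reflection principle, this gives $|g_\epsilon(x,y)|\le Cx$ and
$$g_\epsilon(x,y)/x\to\Gamma:=\sqrt{2/\pi}\;E\big[F(M,B)\,e^{uM_1-u^2/2}\big]\qquad(x,y,\epsilon\to0).$$
So for each $a>0$ there is $C_a$ such that $|g_\epsilon(x,y)-\Gamma x|\le ax+C_a(x^2+y^2)$ for all small $\epsilon$. By (11) and (12),
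$$\sqrt t\,E[W_\epsilon;\tau>m]=\frac h{\sigma\sqrt2}+O(\sqrt\epsilon)+o(1),\qquad \sqrt t\,E[W_\epsilon^2+Y_\epsilon^2;\tau>m]=O(\sqrt\epsilon).$$
Insert these in (18), and let $t\to\infty$, then $\epsilon\to0$, then $a\to0$. This proves (17). By (12), it extends to continuous $F$ of polynomial growth.

For the interior, note that on $G_t$ the set $\zeta_t$ agrees in $[-t,t]$ with $\zeta_t^{t-K}$. This field has range of dependence $2K$. Its density tends to $\rho$, because the uniform bound used for (b) makes the stationary density a uniform limit of polynomials in $p$. Split $[-t,t]$ into blocks of length about $t^{1/3}$, and apply Hoeffding's inequality within residue classes modulo $2K+1$. With probability $1-O(t^{-\infty})$, every block has density $\rho+o(1)$. With (3), this completes (ii).

It also allows us, by (12), to replace sums over $\mathcal C_t$ by $\rho$ times integrals over $[l_t,r_t]$. Thus $|\mathcal C_t|$ becomes $\rho\sigma\sqrt{2t}\,W_1$, and $\sum x^2$ becomes
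$$\rho\sigma\sqrt{2t}\cdot\tfrac12\sigma^2t\,\big(W_1Y_1^2+\tfrac13W_1^3\big).$$
Since $E[M_1^ke^{uM_1-u^2/2}]=\Phi_{k+1}(u)$ and $EB_1^2=1$, (17) yields (1). ∎

*Proof of (iii).* Fix a large $u$, put $t=\lfloor\sigma^2u^2/(2v^2)\rfloor$, and let $\Delta\downarrow0$. By (1),
$$\frac{P(t)}v\to\frac h{\sigma^2}\sqrt{\frac2\pi}\,\frac{\Phi_1(u)}u ,$$
and the right side tends to $2h/\sigma^2$ as $u\to\infty$. It suffices to show that $\Pr(t<\tau<\infty)/P(t)$ vanishes in the same double limit.

By (ii), the conditional probability that $w_t<vt$, that is $W_1<u/2+o(1)$, vanishes in this limit. If $w_t\ge vt$ and death occurs at a time $s\in(2^jt,2^{j+1}t]$, then $|w_s-w_t-2v(s-t)|\ge2^jvt$. By (9) with $k=2$, the total probability of such deaths is at most
$$C\sum_{j\ge0}\frac{2^jtP(t)+P(t)^{1/2}}{(2^jvt)^2}\le\frac C{u^2}\,P(t)\,(1+o(1)).$$
This proves (iii).

By (i), (iii) and monotonicity, for $p\ge p'$ we have $P_\infty>0$ exactly when $p>p_c$. For $p<p'$ the cluster is contained in a subcritical ordinary cluster with parameter $p'$. ∎

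*Proof of (iv).* Here $v<0$. Put $\lambda=|v|/\sigma^2$ and $T=\lfloor\sigma^2/v^2\rfloor$. Let $\mu$ be the supremum over $L$ of $E[e^{\lambda(w_T-L)};\tau>T]$ for the process started from $[0,L]$. Filling in the cluster at multiples of $T$ gives $P(jT)\le\mu^j$.

We first check uniform integrability. Let $b=\lfloor\sqrt T\rfloor$. For the walker started at 0 we have $\lambda r_b\le C$, $Er_b\le C$ and $Er_b^2\le Cb$, by (8) and (9). Hence $Ee^{4\lambda r_b}\le1+C/\sqrt T$, and subadditivity gives $Ee^{4\lambda r_T}\le C$. By the Cauchy–Schwarz inequality, $e^{\lambda(w_T-L)}$ has a uniformly bounded second moment.

Now use Lemma 5 with $m=0$ and $n=T$. Apart from an event of vanishing probability, survival implies $\lambda(w_T-L)=\lambda(Z_T+Z'_T)+o(1)$. The right side converges to a Gaussian of mean $-2$ and variance 2. Therefore $\limsup\mu\le e^{-1}$, and $\xi_\parallel^{-1}\ge(1-o(1))\,v^2/\sigma^2$.

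For the converse, fix a large $a$, and now take $T=\lfloor a^2\sigma^2/v^2\rfloor$ and $y=\lceil\sigma\sqrt T\rceil$. Start a right walker at time $jT$ from the rightmost site of $\zeta_{jT}$ not exceeding $y$. Let $A_j$ be the increasing event that it stays nonnegative for $T$ steps and ends at or beyond $y$.

By Lemma 2, uniformly in $j$, $\Pr(A_j)$ converges to the probability that a Brownian motion with drift $-a$, started at 1, stays positive for unit time and ends above 1. By the Cameron–Martin formula this is at least $c\,e^{-a-a^2/2}$.

If $r_T=T$ and $A_1,\dots,A_{J-1}$ occur, then $r\ge0$ up to time $JT$, because walkers keep their order. Harris' inequality, applied to these events and their mirror images, gives
$$P(JT)\ge\Big[(p')^T\prod_{j=1}^{J-1}\Pr(A_j)\Big]^2 .$$
Hence $\xi_\parallel^{-1}\le(a^2+2a+C)/T$ for small $|\Delta|$. Letting $\Delta\uparrow0$ and then $a\to\infty$ completes the proof. ∎

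In summary, any reduction of the edge probability below $p_c^{DP}$ moves the transition into the region where the bulk is supercritical. The interior then enters the critical behavior only through the four constants $h$, $\sigma$, $\kappa$ and $\rho$, and continuously varying exponents are excluded along the entire line. Our estimates are not uniform as $p'\uparrow p_c^{DP}$, so they do not determine the crossover exponent at the DP point, where (5) gives only the constraint $p_c-p'\le\alpha(p_c)$. We expect the theorem to hold for the boundary-modified contact process as well, but have proved it only in discrete time.

---

[1] H. K. Janssen, Z. Phys. B **42**, 151 (1981).

[2] P. Grassberger, Z. Phys. B **47**, 365 (1982).

[3] E. Domany and W. Kinzel, Phys. Rev. Lett. **53**, 311 (1984).

[4] J. W. Essam, J. Phys. A **22**, 4927 (1989).

[5] J. F. F. Mendes, R. Dickman and H. Herrmann, Phys. Rev. E **54**, R3071 (1996); arXiv:cond-mat/9605167.

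[6] R. Durrett and R. B. Schinazi, J. Theor. Probab. **13**, 575 (2000).

[7] E. Andjel and L. T. Rolla, *On the one-dimensional contact process with enhancements*, arXiv:2312.02059.

[8] C. Terra, *The modified boundary contact process: invariant measures and critical extinction*, arXiv:2503.09732.

[9] A. Heeszel, *Limiting speed and fluctuations for the boundary modified contact process*, arXiv:2512.04431.

[10] T. Kuczek, Ann. Probab. **17**, 1322 (1989).

[11] D. Denisov, A. Sakhanenko and V. Wachtel, Ann. Probab. **46**, 3313 (2018); arXiv:1611.00493.

[12] I. Hartarsky and R. Szabó, *Generalised oriented site percolation*, Markov Process. Relat. Fields **28**, 275 (2022); arXiv:2103.15621, whose numbering we follow.

[13] R. Durrett, Ann. Probab. **12**, 999 (1984).

[14] R. Durrett and R. H. Schonmann, in *Percolation Theory and Ergodic Theory of Infinite Particle Systems*, edited by H. Kesten (Springer, New York, 1987), p. 85.

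[15] R. Durrett, D. L. Iglehart and D. R. Miller, Ann. Probab. **5**, 117 (1977).
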